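\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\QK}{\operatorname{QK}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dsl}{/\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the cylindric Grothendieck formula]{A short proof of the
cylindric Grothendieck formula in the quantum K-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

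\begin{abstract}
We give a short proof of a theorem of Gorbounov, Korff and Mihalcea, which expresses the
five-vertex partition functions of the equivariant quantum K-theory of a Grassmannian
as sums over cylindric set-valued tableaux. A lattice path is determined by a set of rows,
and the minima in a column of a tableau form a set of letters. In terms of these sets both
sides of the identity are the same sum, with weights read from a $2\times2$ table.
The argument works for any number of variables. As a consequence, all factorial cylindric
skew Grothendieck polynomials, modified or not, are symmetric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\Gr(k,n)$ be the Grassmannian, acted on by the diagonal torus $T$ with characters
$\ve_1,\ldots,\ve_n$. Skew Schur functions are sums over tableaux which record the products
of Schubert classes in $H^*(X)$. Postnikov \cite{Pos05} showed that tableaux on a cylinder
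\cite{GeK97} do the same for quantum cohomology, and Korff \cite{Kor14} obtained their
generating functions from exactly solvable lattice models.

\subsection{Equivariant quantum K-theory}
The ring $\QK_T(X)$ of Givental and Lee \cite{Giv00,Lee04} has a Schubert basis
$\{\cO_\lambda\}$, indexed by the partitions in the $k\times(n-k)$ rectangle. Write $\star$
for its product, $\{\mathcal I^\nu_q\}$ for the dual basis under the Frobenius pairing
$(\!(\cdot,\cdot)\!)$, and $\cQ$ for the tautological quotient bundle. Set
$\lambda_y(\cQ^\vee)=\sum_i y^i[\wedge^i\cQ^\vee]$. Gorbounov, Korff and Mihalcea
\cite{GKM26} study the \textbf{geometric partition function}
\begin{equation}\label{E:geom}
Z_\lambda^\nu(z|\ve;q)=(\!(\cO_\lambda\star\mathcal I^\nu_q,\;
\lambda_{z_1}(\cQ^\vee)\star\cdots\star\lambda_{z_k}(\cQ^\vee))\!),
\end{equation}
from which all structure constants of $\QK_T(X)$ can be recovered. It was known from
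\cite{GK17,GKM25} that \eqref{E:geom} is the partition function of a five-vertex model on a
cylinder. The main result of \cite{GKM26} converts that partition function into a sum
over set-valued tableaux.

\subsection{Main goal of this article}
Our goal is a simpler proof of this result. The only earlier proof we know is the one in
\cite[\S7]{GKM26}, which has three stages. Tableaux are first encoded by chains of pairs of
cylindric loops, subject to four conditions. The transfer matrix is then rewritten as a
sum over horizontal strips and rook strips. Finally, an induction on the number of rows
joins the two descriptions, shifting all loops and variables at each step. The proof below
uses none of these stages.

\subsection{Main technique: one path for each column}
To a lattice path we attach the set of rows that it crosses without turning. To a column of
a tableau we attach the set of minima of its boxes. The only interaction between
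neighbouring paths, or between neighbouring columns, is then the single inequality
\eqref{E:free}. For paths it excludes collisions and separates two vertex types. For
tableaux it is both the row condition and the rook strip condition. It involves adjacent
columns only, so the cylinder needs no separate treatment.

The ingredients have precedents. Reading vicious walkers as the columns of a semistandard
tableau is classical; see Guttmann, Owczarek and Viennot \cite{GOV98}. Monical, Pechenik and
Scrimshaw \cite[\S4]{MPS21} split a set-valued tableau into its minima and independent
optional letters, and related this to the five-vertex model of \cite{MS13,GK17}; see also
\cite{BSW20,JNS26}. Shimazaki \cite[\S\S3,\,6]{Shi26} extended that correspondence to skew
shapes. These correspondences concern planar tableaux without factorial parameters, and they
pass through marked Gelfand--Tsetlin patterns. Tableaux with optionally filled inner corners
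appear in Yeliussizov's work \cite[Definition~3.1]{YelPos}, and Iwao, Motegi and Scrimshaw
\cite[\S5]{IMS23} relate Grothendieck polynomials of such shapes to particle systems on a
line. Viewing a weight $1+\beta w$ as an optional letter is also the guiding idea of
\cite{GKM26}. What we add is the observation that, column by column, the whole cylindric
identity reduces to the table \eqref{E:table}.

\subsection{Statement of results}
The loops $\hat\lambda[0]$ and $\nu[d]$, the shift $\tau$, and the polynomials
$G_{\theta_1\dsl\theta_2}$ are defined in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorems 1.3 and 7.1]{GKM26}}; cf.\ Theorem~\ref{thm:main}]\label{thm:intro}
For all partitions $\lambda,\nu$ in the $k\times(n-k)$ rectangle, and with $\beta$ an
indeterminate, the five-vertex partition function satisfies
\[
Z_\lambda^\nu(x_1,\ldots,x_k|t;q)=\sum_{d=0}^k q^d\,
G_{\hat\lambda[0]\dsl\nu[d]}(x_1,\ldots,x_k|\tau^kt).
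\]
Both sides become the geometric partition function \eqref{E:geom} under the substitution
\begin{equation}\label{E:spec}
x_r=1+z_r,\qquad t_c=1-\ve_c^{-1},\qquad\beta=-1.
\end{equation}
\end{thm}

The identity is proved from the definitions in Lemmas~\ref{lem:paths} and \ref{lem:tableaux}.
For the last sentence of the theorem we quote \cite{GKM25}, exactly as \cite{GKM26} does.
Since our proof allows any number of rows, it also gives the symmetry of all factorial
cylindric skew Grothendieck polynomials (Corollary~\ref{cor:sym}); in \cite{GKM26} symmetry
is stated for certain modified ones. For completeness, Section~\ref{sec:constants} derives
the two formulae of \cite{GKM26} that link $Z_\lambda^\nu$ to the structure constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We follow the conventions of \cite{GKM26}. Put $\ell=n-k$ and $[m]=\{1,\ldots,m\}$, and assume
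$k,\ell\geq1$. (If $X$ is a point, both sides in Theorem~\ref{thm:intro} equal $1$.)
We write $x\oplus y=x+y+\beta xy$, extend $t_1,\ldots,t_n$ by $t_{c+n}=t_c$, and let
$(\tau^kt)_c=t_{c+k}$.

The word $J_\lambda$ of a partition $\lambda\subset\ell^k$ has length $n$. It has $0$'s in the
positions $I_\lambda=\{\lambda_i+k-i+1:i\in[k]\}$ and $1$'s elsewhere. Its $j$th letter $1$
is in position $k+j-\lambda'_j$, where $\lambda'$ is the conjugate partition.

\subsection{Partitions and cylindric loops}
A \textbf{cylindric loop} is a weakly decreasing integer sequence $\theta=(\theta_i)_{i\in\Z}$
with $\theta_{i+k}=\theta_i-\ell$. We identify it with the set of boxes $(i,j)\in\Z^2$ such
that $j\leq\theta_i$, drawn in matrix coordinates. This set is \emph{periodic}, that is,
invariant under translation by $(k,-\ell)$. Let $\theta'_j$ be the row of its bottom box in
column $j$.

A partition $\lambda\subset\ell^k$ extends uniquely to a loop $\lambda[0]$. Let $\lambda[d]$
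and $\lambda^{(m)}$ be the translates of $\lambda[0]$ by $(d,d)$ and by $(m,0)$. The loop
$\lambda^{(k)}$ has parts $\lambda_i+\ell$ for $i\in[k]$, and it is denoted $\hat\lambda[0]$.
The increasing sequence
\[
a_j(\lambda)=k+j-\lambda[0]'_j\qquad(j\in\Z)
\]
lists the positions of the $1$'s in the $n$-periodic extension of $J_\lambda$, with
$a_1(\lambda),\ldots,a_\ell(\lambda)\in[n]$. Directly from the definitions,
\begin{equation}\label{E:ends}
a_j(\lambda)=k+m+j-(\lambda^{(m)})'_j,\qquad a_{j-d}(\nu)=k+j-\nu[d]'_j.
\end{equation}

\subsection{Cylindric skew Grothendieck polynomials}
Let $\theta_2\subset\theta_1$ be loops. A \textbf{cylindric set-valued tableau} $\sT$ of shape
$\theta_1/\theta_2$ fills the boxes of $\theta_1\setminus\theta_2$ periodically with nonempty
subsets of $[m]$. Its rows increase weakly and its columns strictly, meaning that for
adjacent filled boxes
\[
\max\sT(i,j)\leq\min\sT(i,j+1),\qquad\max\sT(i,j)<\min\sT(i+1,j).
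\]
Let $|\theta_1/\theta_2|$ and $\#\sT$ count boxes and letters in one period. Extending
\cite{Buc02,McN06,Yel19}, the \textbf{factorial cylindric skew Grothendieck polynomial} and its
\textbf{modified} version are defined in \cite{GKM26} by
\begin{align}
G_{\theta_1/\theta_2}(x|t)&=\sum_{\sT}\beta^{\#\sT-|\theta_1/\theta_2|}
\prod_{(i,j)}\ \prod_{r\in\sT(i,j)}(x_r\oplus t_{r+j-i}),\label{E:G}\\
G_{\theta_1\dsl\theta_2}(x|t)&=\sum_{\rho}\beta^{|\theta_2/\rho|}\,G_{\theta_1/\rho}(x|t).\label{E:modG}
\end{align}
Here $x=(x_1,\ldots,x_m)$, and $\rho\subset\theta_2$ runs over the loops for which
$\theta_2/\rho$ is a \textbf{rook strip}: no two of its boxes share a row or a column. Both
polynomials are $0$ if $\theta_2\not\subset\theta_1$. The product in \eqref{E:G} is over one
period. The choice of period is immaterial, because translation by $(k,-\ell)$ changes $j-i$
by $-n$. We use the columns $j\in[\ell]$.

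\section{Graphical calculus and the partition function}

\subsection{The graphical calculus}
Take a square lattice with rows $1,\ldots,m$, numbered from the bottom, and columns
$1,\ldots,n$, numbered from the right. Glue its left and right boundaries. A
\textbf{configuration} labels the edges by $0$ and $1$ so that every vertex has one of the
following types. For the vertex in row $r$ and column $c$ we put $w=x_r\oplus t_c$.
\begin{equation}\label{E:5v}
\begin{array}{c|ccccc}
&\text{(I)}&\text{(II)}&\text{(III)}&\text{(IV)}&\text{(V)}\\\hline
\text{top, left}&1,0&1,0&0,1&0,0&1,1\\
\text{bottom, right}&1,0&0,1&1,0&0,0&1,1\\\hline
\text{weight}&w&1+\beta w&1&1&1
\end{array}
\end{equation}
The weight of a configuration is the product of the weights of its vertices.

\subsection{The partition function}
The \textbf{partition function} $Z_\lambda^\nu(x_1,\ldots,x_m|t;q)$ is the sum over all
configurations with top boundary $J_\lambda$ and bottom boundary $J_\nu$ of $q^d$ times the
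weight, where $d\in\{0,\ldots,m\}$ is the number of glued edges labelled $1$.

Under \eqref{E:spec} the two nontrivial weights are $1+z_r/\ve_c$ and $-z_r/\ve_c$. Let
$f_1,\ldots,f_n$ be the standard basis of $\C^n$, and let $\cO_\lambda$ be the class of the
Schubert variety of codimension $|\lambda|$ for the flag
$\langle f_n\rangle\subset\langle f_n,f_{n-1}\rangle\subset\cdots$. The model is tied to
geometry by the following result, which involves no tableaux.

\begin{thm}[{\cite[Theorem 1.1(1)]{GKM25}}]\label{thm:QK}
Under \eqref{E:spec}, the one-row partition functions satisfy
$\lambda_{z_1}(\cQ^\vee)\star\cO_\lambda=\sum_\nu Z_\lambda^\nu(x_1|t;q)\,\cO_\nu$ in $\QK_T(X)[z_1]$.
\end{thm}

Stacking rows gives, still under \eqref{E:spec},
\begin{equation}\label{E:stack}
\lambda_{z_1}(\cQ^\vee)\star\cdots\star\lambda_{z_m}(\cQ^\vee)\star\cO_\lambda
=\sum_\nu Z_\lambda^\nu(x_1,\ldots,x_m|t;q)\,\cO_\nu.
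\end{equation}
For $m=k$ the coefficient of $\cO_\nu$ on the left is \eqref{E:geom}, by the Frobenius
property of the pairing.

\section{From lattice paths to cylindric Grothendieck polynomials}

In this section we prove the following form of Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $\lambda,\nu\subset\ell^k$, $m\geq1$ and $d\in\Z$. The coefficient of $q^d$ in
$Z_\lambda^\nu(x_1,\ldots,x_m|t;q)$ is $G_{\lambda^{(m)}\dsl\nu[d]}(x_1,\ldots,x_m|\tau^kt)$.
\end{thm}

We write down one sum and identify it with each side in turn.

\subsection{A sum over subsets}
Put $\theta_1=\lambda^{(m)}$ and $\theta_2=\nu[d]$. Let $\cM$ be the set of all sequences
$M=(M_j)_{j\in\Z}$ of subsets of $[m]$ with
\[
M_{j+\ell}=M_j,\qquad\#M_j=\theta'_{1,j}-\theta'_{2,j}.
\]
For $M\in\cM$ and $0\leq r\leq m$ define
\[
h_j(r)=\theta'_{2,j}+\#(M_j\cap[r]),\qquad p_j(r)=k+r+j-h_j(r).
\]
The first number will be a row of a tableau, and the second a column of the lattice.
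For $r\in[m]$, call the pair $(j,r)$ \textbf{free} if
\begin{equation}\label{E:free}
h_{j+1}(r-1)<h_j(r),\qquad\text{equivalently}\qquad p_{j+1}(r-1)>p_j(r).
\end{equation}
With $w=x_r\oplus t_{p_j(r)}$, define $\omega(j,r)$ by the table
\begin{equation}\label{E:table}
\begin{array}{c|cc}
&(j,r)\text{ free}&(j,r)\text{ not free}\\\hline
r\in M_j&w&0\\
r\notin M_j&1+\beta w&1
\end{array}
\end{equation}
and set $\wt(M)=\prod_{j\in[\ell]}\prod_{r\in[m]}\omega(j,r)$.

\subsection{The subsets as paths}

\begin{lemma}\label{lem:paths}
The coefficient of $q^d$ in $Z_\lambda^\nu(x_1,\ldots,x_m|t;q)$ is $\sum_{M\in\cM}\wt(M)$.
\end{lemma}

\begin{proof}
Unroll the cylinder, so that its columns are indexed by $\Z$. The edges labelled $1$ form
paths, if at a vertex (V) we join top to right and left to bottom. By \eqref{E:5v},
configurations are exactly the $n$-periodic families of paths that cross each row either
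straight down or with one step to the right, and that never \emph{collide}, i.e.\ share a
vertical edge. Let path $j$ start in column $a_j(\lambda)$. The paths keep their order, so
there is an integer $e$ such that each path $j$ ends in column $a_{j-e}(\nu)$. Path $j$
starts in a column $\leq0$ iff $j\leq0$, and ends in one iff $j\leq e$. Thus $e$ counts the
paths that step from column $1$ to column $0$, and it is the exponent of $q$. So we need $e=d$.

Now allow collisions, and encode path $j$ by the set $M_j$ of rows that it crosses straight
down. By \eqref{E:ends}, if the path ends in column $a_{j-d}(\nu)$ then it enters row $r$ in
column
\[
k+j-\theta'_{2,j}+\#([r]\setminus M_j)=p_j(r),
\]
and it starts in column $a_j(\lambda)$ iff $\#M_j=\theta'_{1,j}-\theta'_{2,j}$. Hence $\cM$ is
the set of all periodic families with the required endpoints, colliding or not.

Suppose there is no collision above row $r$, so that $p_j(r)<p_{j+1}(r)$ for all $j$. Then
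$(j,r)$ fails to be free exactly when path $j+1$ steps from the left into the vertex where
path $j$ enters row $r$. The four cases of \eqref{E:table} describe this vertex. If
$r\in M_j$, it has type (I) when $(j,r)$ is free, and otherwise the two paths collide. If
$r\notin M_j$, it has type (II) when $(j,r)$ is free, and type (V) otherwise. Every collision
in row $r$ arises in this way, so a topmost collision gives $\wt(M)=0$. If there is no
collision, $\wt(M)$ is the weight of the configuration, because all other vertices have top
label $0$ and weight $1$.
\end{proof}

\subsection{The subsets as columns}

\begin{lemma}\label{lem:tableaux}
We have $G_{\theta_1\dsl\theta_2}(x_1,\ldots,x_m|\tau^kt)=\sum_{M\in\cM}\wt(M)$.
\end{lemma}

\begin{proof}
If $\theta_2\not\subset\theta_1$, both sides are $0$. Otherwise, the rook strips
$\theta_2/\rho$ are exactly the periodic sets of corners of $\theta_2$, that is, of boxes
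whose lower and right neighbours are outside $\theta_2$. So the tableaux in \eqref{E:modG} are
the periodic fillings of $\theta_1$ by possibly empty subsets of $[m]$ such that:
\begin{itemize}
\item[(a)] in column $j$ the nonempty boxes are those of $\theta_1/\theta_2$ and possibly
the box $(\theta'_{2,j},j)$ just above them, and they increase strictly;
\item[(b)] if a box contains $r$, then its right neighbour is outside $\theta_2$ and contains
no letter smaller than $r$.
\end{itemize}

Given a filling with property (a), let $E_j$ be the set of all letters in column $j$. Let
$M_j\subset E_j$ be the set of minima of the boxes of $\theta_1/\theta_2$ in that column. Then
\begin{equation}\label{E:place}
\text{the letter $r\in E_j$ lies in the box $(h_j(r),j)$,}
\end{equation}
since $\#(M_j\cap[r])$ counts the boxes of $\theta_1/\theta_2$ in column $j$ down to and
including the box of $r$. Conversely, for any $M\in\cM$ and any periodic sets
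$M_j\subset E_j\subset[m]$, the rule \eqref{E:place} produces a filling with property (a) and
minima $M_j$.

A box $(i,j+1)$ lies in $\theta_2$ or contains a letter smaller than $r$ iff
$i\leq h_{j+1}(r-1)$. Taking $i=h_j(r)$, we see that (b) holds iff $(j,r)$ is free for all $j$
and all $r\in E_j$.

By \eqref{E:place}, a letter $r\in E_j$ has weight $x_r\oplus t_{k+r+j-h_j(r)}=w$. The total
exponent of $\beta$ is $\#\sT-|\theta_1/\theta_2|=\sum_{j\in[\ell]}\#(E_j\setminus M_j)$.
Now fix $M$ and sum over $E$, deciding for each $j\in[\ell]$ and $r\in[m]$ independently
whether $r\in E_j$. A letter $r\in M_j$ is compulsory; it contributes $w$ if $(j,r)$ is free
and $0$ if not. A letter $r\notin M_j$ is optional; it contributes $1+\beta w$ if $(j,r)$ is
free and $1$ if not. This is \eqref{E:table}, so the sum over $E$ equals $\wt(M)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:intro}]
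The two lemmas give Theorem~\ref{thm:main}. For $m=k$ we have $\lambda^{(k)}=\hat\lambda[0]$,
which gives the identity in Theorem~\ref{thm:intro}. Its geometric form follows from
\eqref{E:stack}.
\end{proof}

\begin{example}
For $\Gr(2,4)$ take $m=2$, $\lambda=(2,2)$, $\nu=(1,1)$ and $d=1$. Paths $1$ and $2$ start in
columns $1$ and $2$, and end in columns $0$ and $1$. One period of $\theta_1/\theta_2$ consists
of the boxes $(4,1)$ and $(4,2)$, and the corner of $\theta_2$ is $(3,2)$. Write
$w_{rc}=x_r\oplus t_c$ and $\bar w_{rc}=1+\beta w_{rc}$. The set $\cM$ has four elements:
\[
\begin{array}{cc|cccc}
M_1&M_2&\omega(1,1)&\omega(1,2)&\omega(2,1)&\omega(2,2)\\\hline
\{1\}&\{1\}&w_{14}&1&w_{11}&\bar w_{22}\\
\{1\}&\{2\}&w_{14}&\bar w_{21}&\bar w_{12}&w_{22}\\
\{2\}&\{1\}&1&0&w_{11}&\bar w_{22}\\
\{2\}&\{2\}&1&w_{21}&\bar w_{12}&w_{22}
\end{array}
\]
The third line is a collision of the paths, and also a decreasing row of the filling. The
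second line is one configuration and four tableaux: the box $(4,1)$ holds $\{1\}$ or
$\{1,2\}$, the box $(4,2)$ holds $\{2\}$, and the corner is empty or holds $\{1\}$.
\end{example}

\subsection{Symmetry}
The next statement shows in particular that Theorem~\ref{thm:intro} also holds when the lattice
rows are numbered from the top, as they are in \cite[\S4]{GKM26}.

\begin{cor}\label{cor:sym}
For all loops $\theta_2\subset\theta_1$ and all $m$, the polynomials
$G_{\theta_1\dsl\theta_2}(x|t)$ and $G_{\theta_1/\theta_2}(x|t)$ are symmetric in
$x_1,\ldots,x_m$. The same is true of $Z_\lambda^\nu(x_1,\ldots,x_m|t;q)$.
\end{cor}

\begin{proof}
Every loop $\theta$ equals some $\nu[d]$ with $d\in\Z$: by \eqref{E:ends}, it suffices to
reindex the increasing sequence $k+j-\theta'_j$ so that its terms in $[n]$ have indices
$1,\ldots,\ell$. Translation by $(1,1)$ does not affect \eqref{E:G}, so we may assume
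$\theta_1=\lambda^{(m)}$ and $\theta_2=\nu[d]$. By Theorem~\ref{thm:main}, \eqref{E:stack} and
the commutativity of $\star$, the polynomial $G_{\theta_1\dsl\theta_2}$ is symmetric at
$\beta=-1$. It is homogeneous for $\deg x_r=\deg t_c=1$ and $\deg\beta=-1$, so it is symmetric
for all $\beta$. Hence $Z_\lambda^\nu$ is symmetric too. Finally, $G_{\theta_1/\theta_2}$ vanishes
when $|\theta_1/\theta_2|>m\ell$, so its symmetry follows from \eqref{E:modG} by downward
induction on $|\theta_1/\theta_2|$.
\end{proof}

\section{From partition functions to structure constants}\label{sec:constants}

This section is not needed for Theorem~\ref{thm:intro}. The argument is that of
\cite[\S\S5--6]{GKM26}, with the Cauchy identity left out. Write
$\cO_\lambda\star\cO_\mu=\sum_\nu C_{\lambda,\mu}^\nu\cO_\nu$. Let $\bfe_\eta$ be the class of the
fixed point $\langle f_a:a\in I_\eta\rangle$, and let $\cO_\mu|_\eta$ be the restriction of
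$\cO_\mu$ to it. Put $\ve_\eta=(\ve_a)_{a\in I_\eta}$ and
$\Eu_\eta=\prod_{a\in I_\eta,\,c\in[n]\setminus I_\eta}(1-\ve_a/\ve_c)$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{GKM26}}]
The structure constants satisfy
\[
Z_\lambda^\nu(z|\ve;q)=\sum_\mu Z_\emptyset^\mu(z|\ve;q)\,C_{\lambda,\mu}^\nu,\qquad
C_{\lambda,\mu}^\nu=\sum_\eta\frac{\cO_\mu|_\eta}{\Eu_\eta}\,Z_\lambda^\nu(-\ve_\eta|\ve;q).
\]
\end{thm}

\begin{proof}
Let $P(z)=\lambda_{z_1}(\cQ^\vee)\star\cdots\star\lambda_{z_k}(\cQ^\vee)$. Since
$\cO_\emptyset=1$, equation \eqref{E:stack} gives $P(z)=\sum_\mu Z_\emptyset^\mu\cO_\mu$.
Multiplying by $\cO_\lambda$ proves the first formula.

Paths starting in the columns $k+1,\ldots,n$ cannot reach column $0$ in $k$ rows. So $P(z)$ is
independent of $q$ and equals the classical product. Its restriction to the fixed point
$\zeta$ is therefore $\prod_{r\in[k]}\prod_{c\in[n]\setminus I_\zeta}(1+z_r/\ve_c)$. At
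$z=-\ve_\eta$ this is $\delta_{\eta,\zeta}\Eu_\eta$, so $P(-\ve_\eta)=\bfe_\eta$. Now multiply the
localization formula $\cO_\mu=\sum_\eta(\cO_\mu|_\eta/\Eu_\eta)\,\bfe_\eta$ by $\cO_\lambda$ and
apply \eqref{E:stack}.
\end{proof}

\end{document}
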